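# A Short Proof of a Vertex Operator Commutator Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the commutator formula with which Berman, Gao and Tan unified the homogeneous and principal vertex operator realizations of $\widehat{gl}_N$ and its quantum torus analogues. The complex parameters in the formula are first treated as indeterminates. All cases, including the central term, then follow from one identity.

## §0. Introduction

This note concerns the commutation relations of a family of vertex operators $X_{ij}(a,z)$ depending on a non-zero complex number $a$. The basic representation of an affine Lie algebra of type $A$ has a principal realization ([LW], [KKLW]) and a homogeneous one ([FK], [S]). Analogues over quantum tori were found in [GL], [G-KK], [BS] and [G1,2]. Berman, Gao and Tan [BGT] derived both kinds from a single formula for $[X_{ij}(a,z_1),X_{kl}(b,z_2)]$. That formula, their Theorem 2.37, is the main theorem of [BGT]. We reprove it for all indices and all non-zero $a,b$.

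Two methods are in the literature. The first works directly with exponentials. In [BGT] it takes four cases, most with subcases, together with a partial fraction identity and a substitution rule for the derivative of the delta function. A twisted generalization is given in [CTW].

The second method, the shortest we know of, uses fermions. One proves the Clifford relations of the boson–fermion correspondence ([F], [DJKM], [K, Ch. 14]) and checks that the normally ordered quadratic sums are finite on each vector. One then commutes two normally ordered monomials and reorders the result, which produces the cocycle of $\widehat{gl}_\infty$. Finally one sums over two indices and evaluates the summed cocycle. See [G3] and [L] for this treatment of the quadratic operators.

We also use fermions, but dispense with the cocycle and the summation. If $a,b$ are indeterminates, then $z_1,az_1,z_2,bz_2$ are independent variables. Each coefficient of the commutator is then a commutator of two quadratic monomials, and normal ordering can be ignored in computing it. The central term is just the constant removed by normal ordering from the answer. On any vector, each mode of the resulting identity is a Laurent polynomial in $a^{1/2},b^{1/2}$. So we may substitute arbitrary non-zero numbers, and $a=1$, $b=1$ and $ab=1$ need no separate argument. One lemma supplies both this polynomiality and the Clifford relations.

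The ingredients are not new. The content of that lemma goes back to [F] and [DJKM], and we prove it in full. In the one-component case, Okounkov and Pandharipande [OP, §2.2] observed that restoring the geometric series removed by normal ordering absorbs the central extension; see also [J, §2.5.1]. This is the closest idea to ours that we know. Our contribution is to make it the proof of the formula, by working with formal parameters and specializing last.

Section 1 fixes notation. Section 2 proves the main theorem, using only (1.1)–(1.5) and no outside result. Sections 3 and 4 deduce the irreducibility theorem and the homogeneous and principal realizations of [BGT].

## §1. Preliminaries

Formal series may have exponents in $\frac12\mathbb Z$, and $(uv)^r$ means $u^rv^r$. We set
$$
\begin{gathered}
\delta(x)=\sum_{m\in\mathbb Z}x^m,\qquad (D\delta)(x)=\sum_{m\in\mathbb Z}mx^m,\\
g(x)=x^{1/2}+x^{3/2}+\cdots,\qquad \Delta(x)=g(x)+g(x^{-1})=\sum_{r\in\mathbb Z+\frac12}x^r .
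\end{gathered}\tag{1.1}
$$
Let $u,v$ be independent variables and $f(u)=\sum_{s\in\mathbb Z+\frac12}f_su^s$. Then
$$
\Delta(u/v)\,f(u)=\delta(u/v)\,f(v),\tag{1.2}
$$
since both sides equal $\sum_{s}\sum_{n\in\mathbb Z}f_su^nv^{s-n}$. For $m\in\mathbb Z$ let $[m]_x$ be the Laurent polynomial $(1-x^m)/(1-x)$, so that $[m]_1=m$. As $(1-x)g(x)=x^{1/2}$, we have
$$
(1-x^m)\,g(x)=x^{1/2}[m]_x.\tag{1.3}
$$

**Definition 1.4.** A series $P(z,w)$ with coefficients in $\operatorname{End}V$ is *regular* if, for each $v\in V$, the series $P(z,w)v$ has finitely many terms of each total degree.

**Lemma 1.5.** *If $P$ is regular with integral exponents and $P(z,z)=0$, then $P=(z-w)S$ for a unique regular $S$.*

*Proof.* Each homogeneous component of $P(z,w)v$ is a Laurent polynomial vanishing at $w=z$. It therefore has a unique Laurent polynomial quotient by $z-w$, and this quotient is linear in $v$. ∎

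The rest of this section is needed only in §4. Let $M,N\ge1$ and $\nu\ge0$, and let $\xi$ be a primitive $N$-th root of unity. Let $q_1,\dots,q_\nu\in\mathbb C^\times$ be multiplicatively independent, and put $G=\langle\xi,q_1,\dots,q_\nu\rangle$. Consider the quantum torus generated by $t_0^{\pm1},\dots,t_\nu^{\pm1}$, where $t_1,\dots,t_\nu$ commute and $t_st_0=q_st_0t_s$. The $N\times N$ matrices
$$
E=E_{12}+\dots+E_{N-1,N}+E_{N1},\qquad F=\operatorname{diag}(1,\xi,\dots,\xi^{N-1})
$$
satisfy $EF=\xi FE$. For $1\le i,j\le M$, $m\in\mathbb Z$ and $a=\xi^pq_1^{r_1}\cdots q_\nu^{r_\nu}\in G$, put
$$
e_{ij}(m;a)=E_{ij}\otimes E^mF^{-p}\otimes t_0^mt_1^{r_1}\cdots t_\nu^{r_\nu}.
$$
These elements and central elements $c_0,\dots,c_\nu$ form a basis of the Lie algebra $\widehat{\mathcal L}$ of [BGT, §1], with bracket
$$
\begin{aligned}
[e_{ij}(m;a),e_{kl}(n;b)]={}&\delta_{jk}a^ne_{il}(m+n;ab)-\delta_{il}b^me_{kj}(m+n;ab)\\
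&+N\delta_{il}\delta_{jk}\delta_{m+n,0}\delta_{ab,1}\,a^n\Big(mc_0+\sum_{s=1}^\nu r_sc_s\Big).
\end{aligned}\tag{1.6}
$$

## §2. Fock Space and Vertex Operators

We begin by recalling the operators of [BGT]. Let $\Gamma_M=\bigoplus_{i=1}^M\mathbb Z\varepsilon_i$ with $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$. Let $\epsilon$ be the bimultiplicative function on $\Gamma_M\times\Gamma_M$ with $\epsilon(\varepsilon_i,\varepsilon_j)=1$ for $i\le j$ and $-1$ for $i>j$. The twisted group algebra $\mathbb C[\Gamma_M]$ has product $e^\alpha e^\beta=\epsilon(\alpha,\beta)e^{\alpha+\beta}$. For $\alpha,\beta$ in $\Phi=\{\pm\varepsilon_1,\dots,\pm\varepsilon_M\}$ this gives
$$
e^\alpha e^{-\alpha}=1,\qquad e^\beta e^\alpha=-(-1)^{(\alpha,\beta)}e^\alpha e^\beta.\tag{2.1}
$$

The Fock space is
$$
V_M=\mathcal S\otimes\mathbb C[\Gamma_M],\qquad \mathcal S=\mathbb C[\varepsilon_i(-k)\mid 1\le i\le M,\ k\ge1].\tag{2.2}
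$$
For $k\ge1$, the operator $\varepsilon_i(-k)$ is multiplication and $\varepsilon_i(k)=k\,\partial/\partial\varepsilon_i(-k)$. We extend $\alpha(\pm k)$ linearly in $\alpha$. On $\mathcal S\otimes e^\beta$, the operators $\alpha(0)$ and $z^\alpha$ act as $(\alpha,\beta)$ and $z^{(\alpha,\beta)}$. The element $e^\alpha$ acts by left multiplication, and $c$ is the identity. For $\alpha\in\Phi$ put
$$
E^\pm(\alpha,z)=\exp\Big(\sum_{\pm k>0}\frac{\alpha(k)}kz^{-k}\Big),\qquad
X(\alpha,z)=E^-(-\alpha,z)E^+(-\alpha,z)\,e^\alpha z^\alpha z^{1/2}.\tag{2.3}
$$
All exponents of $z$ in $X(\alpha,z)$ lie in $\mathbb Z+\frac12$. For $\alpha,\beta\in\Phi$, normal ordering is defined by
$$
{:}X(\alpha,z)X(\beta,w){:}\;=X(\alpha,z)X(\beta,w)-\delta_{\alpha+\beta,0}\,g(w/z).\tag{2.4}
$$
For $\alpha=\varepsilon_i$ and $\beta=-\varepsilon_j$, this is the definition [BGT, (2.30)] written as a generating series.

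**Lemma 2.5.** *For $\alpha,\beta\in\Phi$, the series ${:}X(\alpha,z)X(\beta,w){:}$ is regular and changes sign under $(\alpha,z)\leftrightarrow(\beta,w)$. Consequently the anticommutator is*
$$
\{X(\alpha,z),X(\beta,w)\}=\delta_{\alpha+\beta,0}\,\Delta(w/z).\tag{2.6}
$$

*Proof.* Let $p=(\alpha,\beta)\in\{1,0,-1\}$, so that $p=-1$ exactly when $\beta=-\alpha$. Put
$$
R_{\alpha,\beta}(z,w)=z^\alpha w^\beta E^-(-\alpha,z)E^-(-\beta,w)E^+(-\alpha,z)E^+(-\beta,w).\tag{2.7}
$$
This series is regular, because the factors $E^-$ are power series and the other factors send a vector to a Laurent polynomial. It is fixed by $(\alpha,z)\leftrightarrow(\beta,w)$, and $R_{\alpha,-\alpha}(z,z)=1$.

By Taylor's formula, $E^+(-\alpha,z)$ is the substitution $\gamma(-k)\mapsto\gamma(-k)-(\alpha,\gamma)z^{-k}$. Moving it to the right of $E^-(-\beta,w)=\exp\sum_{k>0}\beta(-k)w^k/k$ therefore produces the factor
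$$
\exp\Big(-p\sum_{k>0}\frac{(w/z)^k}{k}\Big)=(1-w/z)^p.
$$
Moving $z^\alpha$ to the right of $e^\beta$ produces $z^p$. Expand $(z-w)^{-1}$ in non-negative powers of $w$, so that $g(w/z)=(zw)^{1/2}(z-w)^{-1}$. Using $e^\alpha e^{-\alpha}=1$, we get
$$
{:}X(\alpha,z)X(\beta,w){:}\;=(zw)^{1/2}\,e^\alpha e^\beta\,(z-w)^p\big(R_{\alpha,\beta}(z,w)-\delta_{\alpha+\beta,0}\big).\tag{2.8}
$$
When $p=-1$, the division by $z-w$ is exact by Lemma 1.5. So for every $p$, the product of the last two factors is regular, and the exchange multiplies it by $(-1)^p$. By (2.1), the exchange multiplies $e^\alpha e^\beta$ by $-(-1)^p$. This proves the first assertion. Adding (2.4) to its exchanged form gives (2.6). ∎

**Definition 2.9.** For $1\le i,j\le M$ put
$$
X_{ij}(a,z)={:}X(\varepsilon_i,z)X(-\varepsilon_j,az){:}\;=\sum_{m\in\mathbb Z}x_{ij}(m;a)z^{-m}.
$$

By regularity, $x_{ij}(m;a)v$ is a Laurent polynomial in $a^{1/2}$ for each $v\in V_M$. Thus $a$ may be either an indeterminate or a non-zero complex number with a chosen square root. In $X_{ij}(1,z)$ we take $1^{1/2}=1$.

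The next result identifies these operators with the usual exponential ones. It is not needed for the theorem.

**Proposition 2.10.** *For $a\in\mathbb C^\times$,*
$$
X_{ij}(a,z)=\begin{cases}
\epsilon(\varepsilon_i,\varepsilon_j)\,a^{1/2}z\,e^{\varepsilon_i-\varepsilon_j}R_{\varepsilon_i,-\varepsilon_j}(z,az)&\text{if } i\ne j,\\[4pt]
\dfrac{a^{1/2}}{1-a}\big(R_{\varepsilon_i,-\varepsilon_i}(z,az)-1\big)&\text{if } i=j,\ a\ne1,\\[8pt]
\sum_{k\in\mathbb Z}\varepsilon_i(k)z^{-k}&\text{if } i=j,\ a=1.
\end{cases}
$$

*Proof.* Put $w=az$ in (2.8). For $i=j$, the value of the exact quotient at $a=1$ is $-\partial_aR_{\varepsilon_i,-\varepsilon_i}(z,az)|_{a=1}$. By (2.7) this is $\sum_k\varepsilon_i(k)z^{-k}$. ∎

We come to the commutator formula. Parts (i) and (ii) are Theorem 2.37 of [BGT].

**Theorem 2.11.** *Let $a,b\in\mathbb C^\times$, choose any square roots $a^{1/2},b^{1/2}$, and put $(ab)^{1/2}=a^{1/2}b^{1/2}$. For $1\le i,j,k,l\le M$,*
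$$
\begin{aligned}
[X_{ij}(a,z_1),X_{kl}(b,z_2)]={}&\delta_{jk}X_{il}(ab,z_1)\,\delta\Big(\frac{z_2}{az_1}\Big)-\delta_{il}X_{kj}(ab,z_2)\,\delta\Big(\frac{z_1}{bz_2}\Big)\\
&+\delta_{il}\delta_{jk}\,a^{1/2}b^{1/2}\sum_{m\in\mathbb Z}[m]_{ab}\Big(\frac{z_2}{az_1}\Big)^mc.
\end{aligned}\tag{2.12}
$$
*In particular:*

*(i) If $ab\neq1$, the last term equals*
$$
\frac{a^{1/2}b^{1/2}}{1-ab}\,\delta_{il}\delta_{jk}\Big(\delta\Big(\frac{z_2}{az_1}\Big)-\delta\Big(\frac{z_1}{bz_2}\Big)\Big)c.
$$

*(ii) If $ab=1$, with $a^{1/2}b^{1/2}=1$, the commutator equals*
$$
\big(\delta_{jk}X_{il}(1,z_1)-\delta_{il}X_{kj}(1,z_2)\big)\,\delta\Big(\frac{z_2}{az_1}\Big)+\delta_{il}\delta_{jk}(D\delta)\Big(\frac{z_2}{az_1}\Big)c.
$$

*Proof.* First let $a,b$ be indeterminates. Then
$$
A=X(\varepsilon_i,z_1),\quad B=X(-\varepsilon_j,az_1),\quad A'=X(\varepsilon_k,z_2),\quad B'=X(-\varepsilon_l,bz_2)
$$
are series in four independent variables, so they can be multiplied in any order. By (2.4), $X_{ij}(a,z_1)$ and $X_{kl}(b,z_2)$ differ from $AB$ and $A'B'$ by scalar series. By (2.6), $\{A,A'\}=\{B,B'\}=0$. Hence the left side of (2.12) is
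$$
\begin{aligned}
[AB,A'B']&=A\{B,A'\}B'-A'\{B',A\}B\\
&=\delta_{jk}\,\Delta\Big(\frac{z_2}{az_1}\Big)X(\varepsilon_i,z_1)X(-\varepsilon_l,bz_2)-\delta_{il}\,\Delta\Big(\frac{z_1}{bz_2}\Big)X(\varepsilon_k,z_2)X(-\varepsilon_j,az_1)\\
&=\delta_{jk}\,\delta\Big(\frac{z_2}{az_1}\Big)\big(X_{il}(ab,z_1)+\delta_{il}\,g(ab)\big)-\delta_{il}\,\delta\Big(\frac{z_1}{bz_2}\Big)\big(X_{kj}(ab,z_2)+\delta_{jk}\,g(ab)\big).
\end{aligned}
$$
The last step applies (1.2) with $(u,v)=(bz_2,abz_1)$ in the first term and $(u,v)=(az_1,abz_2)$ in the second, and then (2.4). In each term the remaining variable, $z_1$ or $z_2$ respectively, is independent of $u,v$, so all products exist. Now
$$
\delta\Big(\frac{z_2}{az_1}\Big)-\delta\Big(\frac{z_1}{bz_2}\Big)=\sum_{m\in\mathbb Z}\big(1-(ab)^m\big)\Big(\frac{z_2}{az_1}\Big)^m.\tag{2.13}
$$
Multiplying by $g(ab)$ and using (1.3) gives the last term of (2.12). So (2.12) holds for indeterminate $a,b$.

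Next apply (2.12) to a vector and take the coefficient of $z_1^{-m}z_2^{-n}$. By the observation after Definition 2.9, every term is a Laurent polynomial in $a^{1/2},b^{1/2}$. We may therefore substitute any non-zero numbers for $a^{1/2},b^{1/2}$, which proves (2.12).

Part (i) follows from (2.13). Part (ii) follows from $[m]_1=m$ and $\delta(x)=\delta(x^{-1})$. ∎

**Remark 2.14.** The compatibility of the square roots is tacit in [BGT], and it is necessary. Changing the sign of $a^{1/2}$ changes the sign of $X_{ij}(a,z)$. For instance, if $a=b=-1$ are given the same root, the expression in (ii) must be multiplied by $-1$. Formula (2.12) covers every choice.

## §3. Lie Algebras and Representations

We now pass to the Lie algebras spanned by the modes. The coefficient of $z_1^{-m}z_2^{-n}$ in (2.12) is
$$
\begin{aligned}
[x_{ij}(m;a),x_{kl}(n;b)]={}&\delta_{jk}a^nx_{il}(m+n;ab)-\delta_{il}b^mx_{kj}(m+n;ab)\\
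&+\delta_{il}\delta_{jk}\delta_{m+n,0}\,(ab)^{1/2}a^n[m]_{ab}\,c.
\end{aligned}\tag{3.1}
$$
The two-parameter operators $X_{ij}(a,b,z)=X_{ij}(a^{-1}b,az)$ of [BGT] have modes $a^{-m}x_{ij}(m;a^{-1}b)$. Their commutator formula [BGT, Theorem 3.3] is Theorem 2.11 with $(a,b,z_1,z_2)$ replaced by $(a_1^{-1}b_1,\,a_2^{-1}b_2,\,a_1z_1,\,a_2z_2)$.

For any subgroup $G$ of $\mathbb C^\times$, let $\mathcal G(G,M)$ be the span of $c$ and all $x_{ij}(m;a)$ with $a\in G$. Let $V_M^{(k)}$ be the sum of the spaces $\mathcal S\otimes e^\beta$ over those $\beta\in\Gamma_M$ whose coordinates add up to $k$.

**Theorem 3.2** ([BGT, Theorem 3.4]). *The space $\mathcal G(G,M)$ is a Lie algebra, and $V_M=\bigoplus_{k\in\mathbb Z}V_M^{(k)}$ is a decomposition into irreducible $\mathcal G(G,M)$-modules.*

*Proof.* The span is closed under brackets by (3.1). By Proposition 2.10, it preserves each $V_M^{(k)}$ and contains every $\varepsilon_i(m)$.

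The spaces $\mathcal S\otimes e^\beta$ are the joint eigenspaces of the $\varepsilon_i(0)$. Each is irreducible under the multiplications and differentiations $\varepsilon_i(m)$, $m\neq0$. So any submodule is a sum of such spaces. For $i\ne j$, the series $X_{ij}(1,z)(1\otimes e^\beta)$ has lowest coefficient $\pm1\otimes e^{\beta+\varepsilon_i-\varepsilon_j}$. Steps $\varepsilon_i-\varepsilon_j$ connect any two lattice points with the same coordinate sum. Hence a non-zero submodule of $V_M^{(k)}$ is all of it. ∎

## §4. Applications

Let $G=\langle\xi,q_1,\dots,q_\nu\rangle$ and $\widehat{\mathcal L}$ be as in §1. Put $\kappa(a)=(1-a)^{-1}$ for $a\ne1$, and $\kappa(1)=0$. The operators
$$
y_{ij}(m;a)=a^{-1/2}x_{ij}(m;a)+\delta_{ij}\delta_{m,0}\,\kappa(a)\,c\tag{4.1}
$$
do not depend on the choice of $a^{1/2}$.

**Corollary 4.2.** *The assignment*
$$
e_{ij}(m;a)\mapsto y_{ij}(m;a),\qquad c_0\mapsto c/N,\qquad c_s\mapsto0\quad(1\le s\le\nu)
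$$
*is a representation of $\widehat{\mathcal L}$ on $V_M$, and each $V_M^{(k)}$ is irreducible.*

*Proof.* Divide (3.1) by $(ab)^{1/2}$ and rewrite it using (4.1). The first two terms take the form they have in (1.6). The remaining scalar is
$$
\delta_{il}\delta_{jk}\delta_{m+n,0}\,a^n\Big([m]_{ab}-\big(1-(ab)^m\big)\kappa(ab)\Big)c
=\delta_{il}\delta_{jk}\delta_{m+n,0}\delta_{ab,1}\,ma^nc,
$$
which is the image of the central term of (1.6). The image of $\widehat{\mathcal L}$ is $\mathcal G(G,M)$, so Theorem 3.2 gives irreducibility. ∎

**Remark 4.3.** For $\nu=0$, taking $N=1$ gives the homogeneous realization of $\widehat{gl}_M$, and taking $M=1$ gives the principal realization of $\widehat{gl}_N$. For $\nu=1$, the same choices give the quantum torus realizations of [G1] and of [BS], [G2] respectively. General $M,N,\nu$ give the realizations of [BGT, Remark 4.11 and Corollary 4.12].

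## References

[BGT] S. Berman, Y. Gao and S. Tan, *A unified view of some vertex operator constructions*, Israel J. Math. 134 (2003); arXiv:math/0103005.

[BS] S. Berman and J. Szmigielski, *Principal realization for the extended affine Lie algebra of type $sl_2$ with coordinates in a simple quantum torus with two variables*, Contemp. Math. 248 (1999), 39–67.

[CTW] F. Chen, S. Tan and Q. Wang, *Twisted $\Gamma$-Lie algebras and their vertex operator representations*, arXiv:1310.4985.

[DJKM] E. Date, M. Jimbo, M. Kashiwara and T. Miwa, *Transformation groups for soliton equations*, in Nonlinear Integrable Systems (Kyoto, 1981), World Scientific, 1983, 39–119.

[F] I. B. Frenkel, *Two constructions of affine Lie algebra representations and boson–fermion correspondence in quantum field theory*, J. Funct. Anal. 44 (1981), 259–327.

[FK] I. B. Frenkel and V. G. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. 62 (1980), 23–66.

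[G1] Y. Gao, *Vertex operators arising from the homogeneous realization for $\widehat{gl}_N$*, Comm. Math. Phys. 211 (2000), 745–777.

[G2] Y. Gao, *Representations of extended affine Lie algebras coordinatized by certain quantum tori*, Compositio Math. 123 (2000), 1–25.

[G3] Y. Gao, *Fermionic and bosonic representations of the extended affine Lie algebra $\widetilde{gl_N(\mathbb C_q)}$*, Canad. Math. Bull. 45 (2002), 623–633.

[G-KK] M. Golenishcheva-Kutuzova and V. G. Kac, *$\Gamma$-conformal algebras*, J. Math. Phys. 39 (1998); arXiv:q-alg/9709006.

[GL] M. Golenishcheva-Kutuzova and D. Lebedev, *Vertex operator representation of some quantum tori Lie algebras*, Comm. Math. Phys. 148 (1992), 403–416.

[J] P. Johnson, *Double Hurwitz numbers via the infinite wedge*, arXiv:1008.3266.

[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[KKLW] V. G. Kac, D. A. Kazhdan, J. Lepowsky and R. L. Wilson, *Realization of the basic representations of the Euclidean Lie algebras*, Adv. Math. 42 (1981), 83–112.

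[L] M. Lau, *Bosonic and fermionic representations of Lie algebra central extensions*, Adv. Math. 194 (2005); arXiv:math/0405576.

[LW] J. Lepowsky and R. L. Wilson, *Construction of the affine Lie algebra $A_1^{(1)}$*, Comm. Math. Phys. 62 (1978), 43–53.

[OP] A. Okounkov and R. Pandharipande, *Gromov–Witten theory, Hurwitz theory, and completed cycles*, Ann. of Math. 163 (2006); arXiv:math/0204305.

[S] G. Segal, *Unitary representations of some infinite dimensional groups*, Comm. Math. Phys. 80 (1981), 301–342.
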